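\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title{Coalescence and Tiling in Greedy Chip-Firing Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the hunger game of Li and Propp for a Markov chain $P$, a hungriest state $i$ is fired and the $i$th row of $P-I$ is added to the hunger vector. For rational irreducible $P$, Huang and Tian proved that all periodic orbits have the same least period and that the periodic points form a lattice tile. We remove the rationality hypothesis. For every finite irreducible chain, two orbits that start in the same lattice coset coalesce. Consequently, every bounded set is absorbed in finite time by a polyhedral lattice tile, on which the game is a translation of a torus. The same holds for monotone-score games under a non-domination condition, with a tile that is polyhedral when the scores are piecewise affine. The proof is effective. If $P$ has $n$ states, common denominator $r$ and maximal hitting time $\tau$, then the orbit of a vector $h$ of total hunger zero is periodic after $O(\tau(\|h\|_1+n^3r))$ steps, although its period may be exponential in $n$. The dependence on $r$ is optimal. We apply these results to fixed-priority chip-firing and to chairman assignment with arbitrary real weights. We also show that the analogous extension from ergodic to arbitrary inputs fails for error diffusion on acute simplices.
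\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Deterministic simulations of a Markov chain, such as chip-firing and rotor-routing \cite{BjornerLovasz,HolroydPropp}, reproduce its stationary frequencies with bounded counting error. When the transition probabilities are rational, such a simulation usually has finitely many accessible configurations, and its long-term behavior is described by its cycles. For general real probabilities there may be no cycles at all, and one has to ask what takes their place.

We study this question for the \emph{hunger game} of Li and Propp \cite{LiPropp}. Let $P$ be an irreducible stochastic matrix on $V=\{1,\ldots,n\}$ with stationary distribution $\pi$, and write $H_i$ for the $i$th row of $H=P-I$. Given $h\in\R^n$, choose the index $i$ of a largest coordinate, using a fixed order on $V$ to settle ties, and put $F(h)=h+H_i$. The map $F$ preserves the hyperplane $Z$ of vectors with coordinate sum zero. Modulo the lattice $L$ spanned by the differences $H_i-H_j$, it acts as a translation of the torus $Z/L$.

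For rational $P$, let $T$ be the least common denominator of the entries of $\pi$. Li and Propp conjectured that each periodic orbit has least period $T$, and that each coset of $L$ in $Z$ contains exactly one periodic point \cite[Conjectures~7.4 and~7.5]{LiPropp}. Huang and Tian recently proved both conjectures \cite[Theorems~2.2 and~3.8]{HuangTian}. They extended the statement on periods to rational $\pi$, and to \emph{monotone-score} games, in which states are compared through nondecreasing functions of their hungers. Their tiling theorem concerns the ordinary game. Their proofs take place on finite periodic orbits and do not estimate the time needed to reach one.

The opposite extreme is the \emph{ergodic} case, in which $\pi_1,\ldots,\pi_n$ are linearly independent over $\mathbb Q$. Here general results on piecewise translations give a finite absorption time and a tiling of some integer multiplicity; see Volk \cite{Volk} and G\"unt\"urk and Thao \cite{GunturkThao}. Tilings of multiplicity one are known for several rules in which all rows of $P$ are equal. Adler, Nowicki, \'Swirszcz, Tresser and Winograd \cite{AdlerPreprint,AdlerTiles} obtained them for error diffusion on acute simplices with ergodic input. Berth\'e, Carton, Chevallier, Steiner and Yassawi \cite{BertheEtAl} did so for Tijdeman's chairman assignment rule with ergodic weights. Conze, Janson and \"Oberg \cite{ConzeJansonOberg} have just made a detailed study of Frege's election method. It treats rational, ergodic and intermediate weights separately, proves an attractor theorem for ergodic weights, and constructs the invariant polygons for three parties.

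Our first main result needs no arithmetic hypothesis and no restriction on the rows of $P$. For every irreducible chain and all monotone scores, two bounded orbits whose initial points differ by a vector of $L$ coincide after an explicit number of steps (Theorem~\ref{thm:coalescence}). The period theorems of \cite{HuangTian} follow at once. Our second main result is the tiling theorem in the same generality, under the non-domination condition of \cite{HuangTian} that keeps orbits bounded. There is a bounded set $B$ with
\[
 Z=\bigsqcup_{w\in L}(B+w),\qquad F(B)=B,
\]
which absorbs every bounded set in finite time (Theorem~\ref{thm:tiling}). No set of measure zero is excluded. If $\pi$ is rational, $B$ is the set of periodic points. For the ordinary game $B$ is always polyhedral, and the part of $B$ on which $i$ fires has volume equal to the total weight of the spanning trees rooted at $i$.

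The starting point of the proof is the comparison behind the two-orbit quota-return map of Huang and Tian \cite[Lemma~3.5]{HuangTian}, a relative of the least action principle for sandpiles \cite{FeyLevinePeres}. Their map is built from the period vector $T\pi$, and they study one of its cycles. Neither object exists for irrational $\pi$. We instead lift the two orbits to lattice paths and use each point of one path as a quota for the other. The resulting map runs backward in time. Hitting times bound the length of its steps, and a counting argument bounds their number.

The estimates are new for rational chains as well. The time needed to enter a periodic orbit is polynomial in $n$, the denominator of $P$, the maximal hitting time and the size of the initial vector, even when $T$ is exponentially large. If the off-diagonal entries of $P$ are positive, the bound depends on $P$ only through $n$ and the smallest of them (Theorem~\ref{thm:transient}). For fixed-priority chip-firing, we bound the time needed to enter an active periodic orbit, which answers that part of a question in \cite[Section~4]{HuangTian}. We also show that this orbit depends only on the linear equivalence class (Theorem~\ref{thm:priority}).

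One might expect a tiling theorem for ergodic parameters to extend to all parameters for some general reason. Such an extension was conjectured in \cite{AdlerPreprint} for error diffusion on acute simplices. We prove it for the simplices on which error diffusion is a rank-one game with affine scores (Corollary~\ref{cor:diffusion}), and show that it is false for an acute simplex of dimension four (Example~\ref{ex:acute}).

Section~\ref{sec:coalescence} fixes notation and proves the coalescence theorem. Section~\ref{sec:tiling} constructs the tile, and Section~\ref{sec:transient} estimates the time needed to reach it. Fixed-priority chip-firing is treated in Section~\ref{sec:priority}, and allocation rules in Section~\ref{sec:chairman}.

\section{The Hunger Game and Coalescence of Orbits}
\label{sec:coalescence}

Vectors are rows, and inequalities between them are coordinatewise. We write $e_i$ for the $i$th unit vector, $\one$ for the all-ones vector, and $\Sigma x$ for the sum of the coordinates of $x$. Fix $n\ge2$ and a total order $\prec$ on $V=\{1,\ldots,n\}$.

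Let $H$ be an \emph{irreducible rate matrix}. This means that its rows sum to zero, its off-diagonal entries are nonnegative real numbers, and its positive entries form a strongly connected digraph. The main example is $H=P-I$. By the Perron--Frobenius theorem, the left kernel of $H$ is spanned by a positive probability vector $\pi$. Put
\[
 Z_S=\{h\in\R^n:\Sigma h=S\},\qquad Z=Z_0,\qquad
 \Lambda=Z\cap\Z^n,\qquad L=\Lambda H.
\]
Since $\pi\notin Z$, the map $x\mapsto xH$ is an automorphism of $Z$, and $L$ is a lattice of full rank in $Z$.

Following \cite[Section~6]{HuangTian}, give each state a nondecreasing \emph{score} $\varphi_i:\R\to\R\cup\{\pm\infty\}$. Let $\iota(h)$ be the $\prec$-least maximizer of $\varphi_i(h_i)$, and set $F(h)=h+H_{\iota(h)}$. The \emph{ordinary game} has $H=P-I$ and $\varphi_i(a)=a$. The \emph{firing vector} $v_h(t)$ counts how often each state fires in the first $t$ steps from $h$. Thus $\Sigma v_h(t)=t$, the map $F$ preserves each $Z_S$, and
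\begin{equation}
 F^t(h)=h+v_h(t)H\in h+tH_1+L.
 \label{eq:orbit}
\end{equation}

Let $\tau_{js}$ be the expected time for the continuous-time chain with generator $H$ to reach $s$ from $j$. These nonnegative numbers are determined by
\begin{equation}
 \tau_{ss}=0,\qquad \sum_k H_{jk}\tau_{ks}=-1\quad(j\ne s).
 \label{eq:hitting}
\end{equation}
For $H=P-I$ they are therefore the usual hitting times of $P$. Put $\tau=\max_{j,s}\tau_{js}$. To a nonempty bounded set $K\subset Z_S$ we attach the constants
\begin{equation}
\begin{gathered}
 \omega=\tfrac12\sup_{g,g'\in K}\|g-g'\|_1,\qquad W=\omega\tau,\\
 \eps=\min\bigl\{(uH)_s:\ s\in V,\ u\in\Z_{\ge0}^n,\ \Sigma u\le2nW+1,\ (uH)_s>0\bigr\}.
\end{gathered}
\label{eq:constants}
\end{equation}
The minimum is over a finite nonempty set, so $\eps>0$. For $g,g'\in K$, the positive and negative parts of $g-g'$ have the same coordinate sum, which is at most $\omega$. In particular, each coordinate varies by at most $\omega$ on $K$.

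The next lemma is a standard discrepancy computation; compare \cite{HolroydPropp}.

\begin{lemma}
\label{lem:discrepancy}
For $u\in\R^n$ and $s\in V$,
\begin{equation}
 \frac{u_s}{\pi_s}-\Sigma u=\sum_j(uH)_j\,\tau_{js}.
 \label{eq:identity}
\end{equation}
If $uH$ is a difference of two points of $K$, then $\Sigma u-W\le u_s/\pi_s\le\Sigma u+W$.
\end{lemma}

\begin{proof}
Let $f$ be the column $(\tau_{js})_{j\in V}$. By \eqref{eq:hitting}, $(Hf)_j=-1$ for $j\ne s$. The relation $\pi Hf=0$ then forces $(Hf)_s=1/\pi_s-1$. Evaluating $uHf$ gives \eqref{eq:identity}. Under the additional hypothesis, the positive terms on the right of \eqref{eq:identity} total at most $\omega\tau$, and the negative terms total at least $-\omega\tau$.
\end{proof}

\begin{theorem}
\label{thm:coalescence}
Let $K\subset Z_S$ be bounded, and let $h'-h\in L$. Suppose that $F^k(h)$ and $F^k(h')$ lie in $K$ for $0\le k\le t$, and that $F^t(h)\ne F^t(h')$. Then the following bounds hold.
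\begin{enumerate}
\item $t<W\bigl(2n(1+\omega/\eps)+1\bigr)$.
\item If $H_{ij}\ge\delta>0$ for all $i\ne j$, then $\tau\le1/\delta$ and $t<(n+1)\omega/\delta$.
\item If the maximal score takes at most $q$ values on these two orbit segments, then $t<(nq+1)W$.
\end{enumerate}
\end{theorem}

The first two bounds do not involve the scores or the order $\prec$. Before proving the theorem, we show that it contains \cite[Theorems~2.2 and~6.1]{HuangTian}. Whenever $\pi$ is rational, $T$ denotes the least positive integer with $T\pi\in\Z^n$. In that case
\begin{equation}
 F^T(h)-h=\bigl(v_h(T)-T\pi\bigr)H\in L\qquad\text{for every }h.
 \label{eq:T-shift}
\end{equation}

\begin{corollary}
\label{cor:period}
If $h$ is periodic, then $\pi$ is rational, $h$ has least period $T$, and $v_h(T)=T\pi$.
\end{corollary}

\begin{proof}
If $F^k(h)=h$ with $k\ge1$, then $v_h(k)H=0$, so $v_h(k)=k\pi$. Hence $\pi$ is rational and $T$ divides $k$. Take $K$ to be the orbit of $h$. By \eqref{eq:T-shift} and Theorem~\ref{thm:coalescence}, the points $h$ and $F^T(h)$ have the same image under some iterate of $F$. As $F$ permutes $K$, they are equal.
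\end{proof}

\subsection{The backward quota map}

Assume the hypotheses of Theorem~\ref{thm:coalescence}; note that they imply $W>0$. Write $h'=h+zH$ with $z\in\Lambda$, and consider the two increasing lattice paths
\[
 \bigl(v_h(k)\bigr)_{0\le k\le t}
 \qquad\text{and}\qquad
 \bigl(z+v_{h'}(k)\bigr)_{0\le k\le t}.
\]
Let $X$ be their union. For $x\in X$, the number $\Sigma x$ is the time at which $x$ is visited, and $g(x)=h+xH\in K$ is the hunger vector at that time. If $\Sigma x<t$, the next point of the path is $x+e_{\iota(g(x))}$. The paths are disjoint, since a common point would make the orbits agree at some time $k\le t$, and hence at time $t$.

We combine scores and tie-breaking into one quantity. Order the pairs $(\xi,i)$, where $\xi\in\R\cup\{\pm\infty\}$ and $i\in V$, by their first entries, and declare $(\xi,i)>(\xi,j)$ when $i\prec j$. Then $\psi_i(a)=(\varphi_i(a),i)$ is nondecreasing in $a$, and $\psi_i$ and $\psi_j$ have no common value for $i\ne j$. The \emph{priority} of $x\in X$ is
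\[
 \mu(x)=\max_{i\in V}\psi_i\bigl(g(x)_i\bigr).
\]
This maximum is attained exactly at $i=\iota(g(x))$.

\begin{definition}
For $x\in X$ with $\Sigma x\ge W$, let $\mathcal R(x)$ be the last point $y$, on the path not containing $x$, that satisfies $y\le x$. We call $\mathcal R$ the \emph{backward quota map}.
\end{definition}

\begin{lemma}
\label{lem:quota}
The following statements hold.
\begin{enumerate}
\item If $x\in X$ and $\Sigma x\ge W$, then $y=\mathcal R(x)$ exists, $\Sigma y<\Sigma x$, and $y_s=x_s$ for $s=\iota(g(y))$.
\item Let $x,y\in X$ and $s=\iota(g(y))$. If $y\le x$ and $y_s=x_s$, then $\Sigma(x-y)\le W$,
\begin{equation}
 g(x)_s-g(y)_s=\sum_{j\ne s}(x_j-y_j)H_{js}\ge0,
 \label{eq:comparison}
\end{equation}
and $\mu(y)\le\mu(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y'$ be the first point of the other path. Then $\Sigma(x-y')=\Sigma x\ge W$ and $(x-y')H=g(x)-g(y')$, so Lemma~\ref{lem:discrepancy} gives $y'\le x$. Thus $y$ exists. The paths are disjoint, so $y\ne x$ and $\Sigma y<\Sigma x\le t$. Hence $y$ has a successor $y+e_s$ on its path. This successor is not below $x$, which forces $y_s=x_s$.

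(ii) Apply Lemma~\ref{lem:discrepancy} to $u=x-y$, whose $s$th coordinate vanishes, to obtain $\Sigma u\le W$. Equation~\eqref{eq:comparison} is the $s$th coordinate of $g(x)-g(y)=uH$. It gives $\mu(y)=\psi_s(g(y)_s)\le\psi_s(g(x)_s)\le\mu(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coalescence}]
Start at $x^0=v_h(t)$, and set $x^{k+1}=\mathcal R(x^k)$ as long as $\Sigma x^k\ge W$. Times decrease strictly, so the process stops at a point of time less than $W$. Divide $x^1,x^2,\ldots$ into maximal runs on which $\iota(g(x^k))$ is constant. Let $y^1,\ldots,y^\ell$ be the last points of these runs, where $\ell=0$ is allowed, and put $y^0=x^0$. For $1\le k\le\ell$, write
\[
 s_k=\iota(g(y^k)),\qquad a_k=g(y^k)_{s_k}.
\]
By Lemma~\ref{lem:quota}(i), no step into a point of the $k$th run changes coordinate $s_k$. Hence Lemma~\ref{lem:quota}(ii) applies to $x=y^{k-1}$ and $y=y^k$. It gives $\Sigma(y^{k-1}-y^k)\le W$, and since $\Sigma y^\ell<W$, we obtain
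\begin{equation}
 t<(\ell+1)W.
 \label{eq:length}
\end{equation}
It also gives $\mu(y^k)\le\mu(y^{k-1})$. Consecutive runs have different firing states, and thus different priorities. Therefore
\begin{equation}
 \mu(y^1)>\mu(y^2)>\cdots>\mu(y^\ell).
 \label{eq:descent}
\end{equation}
Under the hypothesis of (iii), there are at most $nq$ priorities. So $\ell\le nq$, and \eqref{eq:length} proves (iii).

For (i), call $(j,k)$ a \emph{return pair} if $j<k$ are consecutive occurrences of the same state in $s_1,\ldots,s_\ell$. There are at least $\ell-n$ return pairs. For a return pair with state $s$, \eqref{eq:descent} gives $\psi_s(a_j)>\psi_s(a_k)$, so $a_j>a_k$. Over the return pairs of a fixed state, both $k-j$ and $a_j-a_k$ telescope. Summing over all return pairs, we find
\[
 \sum(k-j)\le n\ell,\qquad \sum(a_j-a_k)\le n\omega.
\]
By the first inequality, at most $\ell/2$ return pairs have $k-j>2n$. For each of the others, $u=y^j-y^k$ is a nonnegative integer vector with $\Sigma u\le2nW$ and $(uH)_s=a_j-a_k>0$. Hence $a_j-a_k\ge\eps$. The second inequality now yields $(\ell/2-n)\eps\le n\omega$. Thus $\ell\le2n(1+\omega/\eps)$, and \eqref{eq:length} proves (i).

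For (ii), choose $j,s$ with $\tau_{js}=\tau$. By \eqref{eq:hitting},
\[
 -1=\sum_{k\ne j}H_{jk}(\tau_{ks}-\tau_{js})\le-H_{js}\tau,
\]
so $\tau\le1/\delta$. Next put $c_k=g(y^{k-1})_{s_k}$ for $1\le k\le\ell$. Equation~\eqref{eq:comparison} gives
\[
 c_k-a_k\ge\delta\,\Sigma(y^{k-1}-y^k).
\]
If $(j,k)$ is a return pair with state $s$, then $j<k-1$, so
$\psi_s(c_k)\le\mu(y^{k-1})<\mu(y^j)=\psi_s(a_j)$. Thus $c_k<a_j$. For fixed $s$, the intervals $[a_k,c_k]$ with $s_k=s$ are therefore disjoint, and their total length is at most $\omega$. Summing over $s$ gives $\delta(t-\Sigma y^\ell)\le n\omega$. Since $\Sigma y^\ell<W\le\omega/\delta$, this proves (ii).
\end{proof}

\section{The Attractor as a Lattice Fundamental Domain}
\label{sec:tiling}

In this section we fix $S\in\R$ and impose the \emph{non-domination condition} of \cite{HuangTian}:
\begin{equation}
 \inf\varphi_i<\sup\varphi_j\qquad\text{for all }i\ne j.
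 \label{eq:nd}
\end{equation}
The ordinary game satisfies it. Without it, orbits may be unbounded \cite[Example~6.5]{HuangTian}. Apart from the time estimate, the next lemma comes from the proof of \cite[Theorem~6.3]{HuangTian}.

\begin{lemma}
\label{lem:simplex}
There is a number $b$ such that $F(h)_{\iota(h)}\ge b$ for every $h\in Z_S$. For any such $b$, the simplex
\[
 K=\{h\in Z_S:h\ge b\one\}
\]
satisfies $F(K)\subseteq K$ and $\omega=S-nb$. An orbit lies in $K$ once every state has fired. This has happened by time $t$ if $t>\tau\sum_j(h_j-b)^+$, where $h$ is the initial vector.
\end{lemma}

\begin{proof}
By \eqref{eq:nd}, there is $A>0$ with $\varphi_i(-A)<\varphi_j(A)$ for all $i\ne j$. Let $s=\iota(h)$. If $h_s\le-A$, then $h_j<A$ for all $j\ne s$, and so $h_s>S-(n-1)A$. We may therefore take $b=\min\{-A,S-(n-1)A\}+\min_iH_{ii}$.

A coordinate decreases only when its own state fires. Hence $F^t(h)_j\ge\min\{h_j,b\}$ always, and $F^t(h)_j\ge b$ once $j$ has fired. If $s$ does not fire in the first $t$ steps, then \eqref{eq:identity} with $u=v_h(t)$ gives
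\[
 t=\sum_j\bigl(h_j-F^t(h)_j\bigr)\tau_{js}\le\tau\sum_j(h_j-b)^+.
\]
In particular $K$ is nonempty, and two of its vertices are at $\ell^1$-distance $2(S-nb)$, which is its diameter.
\end{proof}

Fix $b$ and $K$ as in the lemma, and let $\omega,W,\eps$ be the constants of $K$. Call an integer $N\ge0$ a \emph{coalescence time} if $F^N(h)=F^N(h')$ whenever $h,h'\in K$ and $h'-h\in L$. Every integer at least as large as an applicable bound in Theorem~\ref{thm:coalescence} is a coalescence time. Fix one, and define
\[
 B=F^N(K).
\]

\begin{theorem}
\label{thm:tiling}
Let $H$ be any irreducible rate matrix, and let the scores satisfy \eqref{eq:nd}. Then the following statements hold.
\begin{enumerate}
\item $Z_S=\bigsqcup_{w\in L}(B+w)$.
\item $F$ maps $B$ bijectively onto itself, and the projection $B\to Z_S/L$ conjugates $F|_B$ to translation by $H_1$.
\item $F^t(h)\in B$ whenever $h\in Z_S$ and $t>N+\tau\sum_j(h_j-b)^+$.
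\item $B$ is the largest bounded subset of $Z_S$ that $F$ maps onto itself. In particular, it does not depend on $b$ or $N$.
\item If $\pi$ is rational, $B$ is the set of periodic points in $Z_S$. Otherwise there are no periodic points.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a bounded set $\Omega\subset Z_S$ meeting every coset of $L$. By Lemma~\ref{lem:simplex}, $F^{t_0}(\Omega)\subseteq K$ for some $t_0$. By \eqref{eq:orbit}, every image $F^{t_0+t}(\Omega)$ still meets every coset. Hence so does $F^t(K)$, for each $t\ge0$. If $h,h'\in K$ and $F^N(h)-F^N(h')\in L$, then $h-h'\in L$ by \eqref{eq:orbit}, so $F^N(h)=F^N(h')$. Thus $B$ meets each coset exactly once, which is (i).

The set $F(B)=F^{N+1}(K)$ is contained in $B$ and meets every coset, so it equals $B$. Together with (i) and \eqref{eq:orbit}, this gives (ii). Lemma~\ref{lem:simplex} gives (iii). If $B'$ is bounded and $F(B')=B'$, then $B'=F^t(B')\subseteq B$ for large $t$, proving (iv).

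Periodic orbits lie in $B$ by (iv). If $\pi$ is rational, then \eqref{eq:T-shift}, (i) and (ii) show that $F^T$ fixes every point of $B$. The last assertion of (v) is in Corollary~\ref{cor:period}.
\end{proof}

\subsection{The quota test and the pieces of the tile}

For rational $P$, Huang and Tian characterize the points of $B$ by the equation $v_h(T)=T\pi$ \cite[Proposition~3.1]{HuangTian}. We now show that any sufficiently large integer vector can take over the role of $T\pi$.

\begin{proposition}
\label{prop:test}
Let $u\in\Z^n$ satisfy $u_i\ge1+\pi_i(N+W)$ for all $i$, and put $U=\Sigma u$. Then
\[
 B=uH+\{g\in Z_S:v_g(U)=u\}.
\]
\end{proposition}

\begin{proof}
Let $h=g+uH$ with $g\in Z_S$, and suppose that $h\in B$ or $v_g(U)=u$. In either case $h\in K$; in the second case this is because $h=F^U(g)$ and every state has fired. Let $t_1$ be the first time by which every state has fired on the orbit of $g$. Then $F^{t_1}(g)\in K$, and $v_g(t_1)_s=1$ for some $s$. Since $(u-v_g(t_1))H=h-F^{t_1}(g)$, Lemma~\ref{lem:discrepancy} gives
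\[
 U-t_1\ge\frac{u_s-1}{\pi_s}-W\ge N.
\]
Hence $F^U(g)\in B$.

If $v_g(U)=u$, this says that $h\in B$. If $h\in B$, then the two points $F^U(g)$ and $h$ of $B$ differ by $(v_g(U)-u)H\in L$, so they are equal. As $H$ is injective on $Z$, we get $v_g(U)=u$.
\end{proof}

Call a set \emph{polyhedral} if it is a finite union of sets, each defined by finitely many strict or weak linear inequalities. Call a score \emph{piecewise affine} if $\R$ splits into finitely many intervals, on each of which the score is affine or is constant with value $\pm\infty$.

\begin{corollary}
\label{cor:polyhedral}
The set $B$ is Borel. If the scores are piecewise affine, and in particular for the ordinary game, it is polyhedral.
\end{corollary}

\begin{proof}
Only finitely many words have firing vector $u$. An orbit starting at $g$ follows a given word exactly when finitely many comparisons hold between scores of the vectors $g+xH$, where $x$ runs over the firing vectors of the prefixes. Each comparison defines a Borel set, which is polyhedral for piecewise affine scores.
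\end{proof}

Put $B_i=\{h\in B:\iota(h)=i\}$, and let $L_i$ be the lattice spanned by the rows $H_j$ with $j\ne i$. Let $\kappa_i$ be the sum, over spanning trees directed toward $i$, of the product of the entries $H_{jk}$ along their edges. By the matrix-tree theorem \cite{Tutte}, $\kappa_i$ is the determinant of $-H$ with row and column $i$ deleted. We measure volume on $Z_S$ using any $n-1$ coordinates; all choices give the same measure. That the pieces of an invariant tile are again tiles was observed for error diffusion in \cite{AdlerPreprint}. We include a short proof in our setting.

\begin{proposition}
\label{prop:pieces}
For each $i\in V$, we have $Z_S=\bigsqcup_{w\in L_i}(B_i+w)$ and $\operatorname{vol}(B_i)=\kappa_i$.
\end{proposition}

\begin{proof}
Fix $h\in Z_S$. For $t\in\Z$, the map $x\mapsto h+xH$ is a bijection from $\{x\in\Z^n:\Sigma x=t\}$ to the coset $h+tH_1+L$. Hence exactly one $x(t)$ in the former set satisfies $h+x(t)H\in B$. Since $F(B)=B$, we have $x(t+1)=x(t)+e_{\iota(h+x(t)H)}$. Lemma~\ref{lem:discrepancy}, applied to $x(t)-x(0)$, shows that $x(t)_i\to\pm\infty$ as $t\to\pm\infty$. So the $i$th coordinate passes from $0$ to $1$ exactly once. In other words, exactly one $x\in\Z^n$ has $x_i=0$ and $h+xH\in B_i$. This proves the tiling. The volume of $B_i$ is then the covolume of $L_i$, which is $\kappa_i$, as one sees by omitting the $i$th coordinate.
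\end{proof}

\section{Transient Times}
\label{sec:transient}

We now specialize to the ordinary game on $Z$. A largest coordinate is nonnegative, so Lemma~\ref{lem:simplex} holds with $b=-1$, and $\omega=n$. Let $t(h)$ be the least $t$ with $F^t(h)\in B$. For rational $P$, this is the time at which the orbit of $h$ becomes periodic.

\begin{theorem}
\label{thm:transient}
Let $P$ be irreducible and let $h\in Z$.
\begin{enumerate}
\item If $r$ is a positive integer and $rP$ is integral, then $t(h)\le\tau\bigl(\tfrac12\|h\|_1+4n^3r\bigr)$.
\item If $P_{ij}\ge\delta>0$ for all $i\ne j$, then $t(h)\le\bigl(\tfrac12\|h\|_1+3n^2\bigr)/\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\sum_j(h_j+1)^+\le\frac12\|h\|_1+n$. Theorem~\ref{thm:tiling}(iii) therefore gives
\[
 t(h)\le N+1+\tau\bigl(\tfrac12\|h\|_1+n\bigr)
\]
for every coalescence time $N$. In case (i), $\eps\ge1/r$, so we may take $N=\lceil\tau(2n^3r+2n^2+n)\rceil$. The bound follows from $\tau\ge1$ and $2n^2+2n+2\le2n^3$. In case (ii), take $N=\lceil n(n+1)/\delta\rceil$ and use $1\le\tau\le1/\delta$ and $2n+2\le2n^2$.
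\end{proof}

The uniformity in the second case also controls how the tile $B=B(P)$ varies with the chain.

\begin{corollary}
\label{cor:parameters}
Fix $n$ and $\delta>0$. The set of pairs $(P,h)$ such that $P$ is stochastic, $P_{ij}\ge\delta$ for all $i\ne j$, and $h\in B(P)$ is polyhedral.
\end{corollary}

\begin{proof}
For all these $P$ we have $W\le n/\delta$, and $\lceil n(n+1)/\delta\rceil$ is a coalescence time. So a single $u$ satisfies the hypothesis of Proposition~\ref{prop:test} for all of them. The resulting test consists of finitely many comparisons between coordinates of vectors $h+(x-u)(P-I)$ with $x\in\Z^n$. These are affine in $(P,h)$.
\end{proof}

The next example shows that the transient can be far shorter than one period. The one after it shows that the factor $r$ in Theorem~\ref{thm:transient}(i) is necessary. We do not claim that the powers of $n$ are optimal.

\begin{example}
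Take the states $0,\ldots,n-1$, with $n\ge3$. From $i\le n-2$, move to $i+1$ or $i+2$ modulo $n$ with equal probability, and from $n-1$ move to $0$. An excursion from $0$ has length at most $n$ and visits $i$ at most once. The probability of a visit is
\[
 \frac{\pi_i}{\pi_0}=\frac{2^{i+1}+(-1)^i}{3\cdot2^i}\ge\frac12,
\]
because from $i=2$ onward each of these probabilities is the average of the preceding two. Thus $\tau\le3n$ and $t(h)=O(n\|h\|_1+n^4)$. The numerator is odd, so $2^{n-1}$ divides $T\pi_0$, and $T\ge2^{n-1}$.
\end{example}

\begin{example}
\label{ex:slow}
Let $r=12q$ for an integer $q\ge2$, put $\eta=1/r$, and let
\[
 P=\begin{pmatrix}
 \eta&0&\frac23-\eta&\frac13\\[2pt]
 0&\eta&\frac13&\frac23-\eta\\[2pt]
 1&0&0&0\\
 0&1&0&0
 \end{pmatrix}.
\]
The entries of size at least $1/3$ form a strongly connected digraph, so $\tau$ is bounded independently of $r$. For $0\le k\le q-2$ we have $(2k+3)\eta<1/6$, and the game runs as follows, with a unique largest coordinate at each of the four steps:
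\begin{align*}
 g^k={}&\bigl((k+1)\eta,\ k\eta,\ -\tfrac56-(k+1)\eta,\ -\tfrac16-k\eta\bigr)\\
 \xrightarrow{1}{}&\bigl((k+2)\eta-1,\ k\eta,\ -\tfrac16-(k+2)\eta,\ \tfrac16-k\eta\bigr)\\
 \xrightarrow{4}{}&\bigl((k+2)\eta-1,\ 1+k\eta,\ -\tfrac16-(k+2)\eta,\ -\tfrac56-k\eta\bigr)\\
 \xrightarrow{2}{}&\bigl((k+2)\eta-1,\ (k+1)\eta,\ \tfrac16-(k+2)\eta,\ -\tfrac16-(k+1)\eta\bigr)
 \xrightarrow{3}g^{k+1}.
\end{align*}
The permutation $(1\,2)(3\,4)$ preserves $P$, so the permuted vectors $\bar g^k$ lie on a second orbit. For every $k$,
\[
 g^k-\bar g^k=\bigl(\eta,-\eta,-\tfrac23-\eta,\tfrac23+\eta\bigr)=(e_1+e_3-e_2-e_4)H\in L\setminus\{0\}.
\]
Adding $\frac14\one$ moves both orbits into $Z$. At time $4(q-1)$ they occupy distinct points of one coset, so at least one of them is outside $B$. Hence some $h\in Z$ with $\|h\|_1<2$ has $t(h)>r/3-4$. In particular, $t(h)$ cannot be bounded in terms of $n$, $\tau$ and $\|h\|_1$ alone.
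\end{example}

\section{Fixed-Priority Chip-Firing and Its Periodic Orbits}
\label{sec:priority}

Let $D$ be a strongly connected directed multigraph on $V$ with edge set $E$. Write $a_{ij}$ for the number of edges from $i$ to $j$ and $d^+(i)$ for the outdegree of $i$. Let $\Delta$ be the matrix $(a_{ij})$ minus the diagonal matrix of outdegrees. A \emph{configuration} is a vector $c\in\Z_{\ge0}^n$, and $i$ is \emph{legal} when $c_i\ge d^+(i)$. The fixed-priority map $\Phi$ of \cite[Section~4]{HuangTian} adds the row $\Delta_i$ for the $\prec$-least legal vertex $i$, and does nothing if no vertex is legal. We call $c$ \emph{non-halting} if every point of its orbit has a legal vertex. Two configurations are \emph{linearly equivalent} if they differ by an element of $\Z^n\Delta$.

This model belongs to the framework of Section~\ref{sec:coalescence}. Take $H=\Delta$, and let $\varphi_i$ be the indicator function of $[d^+(i),\infty)$. Then \eqref{eq:nd} holds, and $F=\Phi$ on every configuration with a legal vertex. The vector $\pi$ is rational, $\rho=T\pi$ is the primitive period vector of $D$, and $\kappa_i$ counts the spanning trees of $D$ directed toward $i$. Corollary~\ref{cor:period} thus recovers \cite[Theorem~4.1]{HuangTian}.

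Let $\Theta$ be the maximal expected hitting time of simple random walk on $D$. The chain with generator $\Delta$ takes the steps of this walk at rates $d^+(i)\ge1$, so $\tau\le\Theta$.

\begin{theorem}
\label{thm:priority}
Let $m$ be a positive integer.
\begin{enumerate}
\item If $c$ is a non-halting configuration with $m$ chips, then $\Phi^t(c)$ is periodic for every $t\ge(n+1)m\Theta$.
\item Linearly equivalent non-halting configurations enter the same periodic orbit.
\item If $m>|E|-n$, then exactly $\kappa_i$ periodic configurations with $m$ chips fire $i$ next. There are exactly $\gcd(\kappa_1,\ldots,\kappa_n)$ periodic orbits with $m$ chips.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ be the set of nonnegative vectors in $Z_m$, so that $\omega=m$. The maximal score equals $1$ throughout a non-halting orbit. By Theorem~\ref{thm:coalescence}(iii) with $q=1$, two non-halting configurations in $K$ that differ by a vector of $L$ agree at all times $t\ge(n+1)m\Theta$. By \eqref{eq:T-shift}, this applies to $c$ and $\Phi^T(c)$, which proves (i).

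For (ii), let $c'=c+z\Delta$ with $z\in\Z^n$. After adding a multiple of $\rho$ to $z$, we may assume that $k=\Sigma z\ge0$. Then $\Phi^k(c)-c'=(v_c(k)-z)\Delta\in L$, so these two configurations coalesce.

If $m>|E|-n$, every integer vector in $Z_m$ has a legal vertex. So $F$ fires only legal vertices on such vectors, and a coordinate is nonnegative from its first firing onward. Every vertex fires on a periodic orbit. By Theorem~\ref{thm:tiling}(v), the periodic configurations with $m$ chips are therefore the integer points of the tile $B\subset Z_m$. By Proposition~\ref{prop:pieces}, $B_i$ has $[\Lambda:L_i]=\kappa_i$ integer points. Each periodic orbit contains $\rho_i$ of them, so the number of orbits is $\kappa_i/\rho_i$ for every $i$. Since the $\rho_i$ have greatest common divisor $1$, this number is $\gcd(\kappa_1,\ldots,\kappa_n)$.
\end{proof}

The same greatest common divisor counts the recurrent orbits of the rotor-router operation on $D$, by a theorem of Pham \cite{Pham}.

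\section{Chairman Assignment and Error Diffusion}
\label{sec:chairman}

Let $\alpha$ be a positive probability vector, and put $\delta=\min_i\alpha_i$. In the chairman assignment problem \cite{Tijdeman}, one state is chosen each year. Choosing $i$ changes the deficit vector $x\in Z$ to $x+\alpha-e_i$. As noted in \cite[Section~5]{HuangTian}, the standard greedy rules are monotone-score games for the chain with all rows equal to $\alpha$. Here $zH=-z$ for $z\in Z$, so $L=\Lambda$.

The largest-deficit rule has scores $\varphi_i(a)=a$, and Frege's method \cite{HarrensteinEtAl,ConzeJansonOberg} has scores $\varphi_i(a)=a+\alpha_i$. Tijdeman's rule, in the form given in \cite{BertheEtAl}, has parameters $C\ge0$ and $C'\ge1-1/n$. Its score is $(a-C)/\alpha_i$ if $a+\alpha_i-1\ge-C'$, and $-\infty$ otherwise. In all three rules, we settle ties by $\prec$.

\begin{corollary}
\label{cor:chairman}
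For every positive probability vector $\alpha$, each of these rules has a polyhedral set $B\subset Z$ that tiles $Z$ by $\Lambda$, is mapped bijectively onto itself, and absorbs every bounded set in finite time. The orbit of $0$ lies in $B$ from time $\lceil n(n+1)/\delta\rceil$ onward, provided in the case of Tijdeman's rule that $C'\le1$.
\end{corollary}

\begin{proof}
The scores are piecewise affine and satisfy \eqref{eq:nd}, so Theorem~\ref{thm:tiling} and Corollary~\ref{cor:polyhedral} apply. Every $x\in Z$ has a coordinate with $x_i\ge0$ and a coordinate with $x_i+\alpha_i\ge1/n$. Hence, under each rule, the chosen state is left with deficit at least $-1$, where for Tijdeman's rule we use $C'\le1$. We may thus take $b=-1$. Then $0\in K$ and $\omega=n$, and Theorem~\ref{thm:coalescence}(ii) supplies the coalescence time.
\end{proof}

This removes the hypothesis of rational independence from the tiling statement in \cite{BertheEtAl}. It does the same for the absorption and polyhedrality statements of \cite[Theorem~B]{ConzeJansonOberg}, for a fixed order at ties. The multivalued map of \cite{ConzeJansonOberg}, which retains every choice at a tie, is not covered by our results.

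We finish with \emph{error diffusion} on a simplex with vertices $w_1,\ldots,w_n\in\R^{n-1}$ and a constant input $\gamma$ in its interior. This is the map $x\mapsto x+\gamma-w_i$, where $w_i$ is the vertex nearest to $x$, with a fixed order at ties. The simplex is \emph{acute} if all its dihedral angles are acute. Adler et al.\ \cite{AdlerPreprint,AdlerTiles} proved that, for an acute simplex and an input whose barycentric coordinates are rationally independent, there is an absorbing invariant fundamental domain for the lattice spanned by the edges. For the following class, which contains all regular simplices and all acute triangles, the condition on the input can be dropped.

\begin{corollary}
\label{cor:diffusion}
Suppose that there are $a_1,\ldots,a_n>0$ with $\|w_i-w_j\|_2^2=a_i+a_j$ for all $i\ne j$. Then, for every interior input, error diffusion has an invariant polyhedral fundamental domain for the edge lattice that absorbs every bounded set in finite time.
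\end{corollary}

\begin{proof}
The simplex is isometric to the one with vertices $\sqrt{a_i}\,e_i$ in $\R^n$. If $x$ has barycentric coordinates $\lambda\in Z_1$, then $\|x-w_i\|_2^2=\sum_ja_j\lambda_j^2-2a_i(\lambda_i-\frac12)$. So error diffusion is the game on $Z_1$ with scores $a_i(\lambda_i-\frac12)$ and rows $H_i=\alpha-e_i$, where $\alpha$ is the barycentric coordinate vector of $\gamma$. Apply Theorem~\ref{thm:tiling} and Corollary~\ref{cor:polyhedral}.
\end{proof}

For general acute simplices, the condition on the input cannot be dropped.

\begin{example}
\label{ex:acute}
In $\R^4$, let
\[
 w_1=0,\quad w_2=e_1,\quad w_3=e_2,\quad w_4=\tfrac13e_4,\quad w_5=e_3+\tfrac13e_4,
\]
and let $\gamma$ be the centroid. Introduce coordinates $y$ by
\[
 x=\Bigl(\frac12+\frac{y_1}{10},\ \frac12+\frac{y_2}{10},\ \frac12+\frac{y_3}{10},\ \frac16+\frac{y_4}{30}\Bigr).
\]
The nearest vertex maximizes $10(x\cdot w_i-\frac12\|w_i\|_2^2)$. For $i=1,\ldots,5$, these quantities are $0$, $y_1$, $y_2$, $y_4/9$ and $y_3+y_4/9$. One step adds $(2,2,2,4)$ to $y$ and subtracts $0$, $10e_1$, $10e_2$, $10e_4$ or $10(e_3+e_4)$, respectively. For every $c\in(-12,0)$ we obtain the cycle
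\begin{align*}
 (-1,-3,-7,c)&\xrightarrow{1}(1,-1,-5,c+4)\xrightarrow{2}(-7,1,-3,c+8)\\
 &\xrightarrow{3}(-5,-7,-1,c+12)\xrightarrow{4}(-3,-5,1,c+6)\xrightarrow{5}(-1,-3,-7,c),
\end{align*}
with a unique nearest vertex at every step. The initial points for $c=-1$ and $c=-11$ differ by the edge $w_4-w_1$.

This simplex has some right dihedral angles, which we remove using the correspondence between simplices and Laplacian matrices \cite{Fiedler}. The gradients of the barycentric coordinates are
\[
 -e_1-e_2-3e_4,\qquad e_1,\qquad e_2,\qquad 3e_4-e_3,\qquad e_3.
\]
Their Gram matrix has zero row sums and nonpositive off-diagonal entries. Add to it $\eta(5I-\one^{T}\one)$ for a small $\eta>0$. The result is the Gram matrix of five nearby vectors with sum zero, and these are the barycentric gradients of a nearby simplex with vertices $w_i'$. All off-diagonal entries are now negative, so the new simplex is acute.

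Use its centroid as the input. The nearest-vertex comparisons above were strict, and the five translation vectors still sum to zero. Hence there is a nonempty open set of points $x$ such that both $x$ and $x+w_4'-w_1'$ are periodic. An absorbing invariant set contains every periodic point. It therefore cannot be a fundamental domain for the edge lattice, even up to a set of measure zero.
\end{example}

\end{document}
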